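\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Jordan and Einstein frames without a stationary scalar field:\\ when the thermodynamic equivalence holds and when it fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The temperature, entropy and energy of a stationary black hole are known to agree in the Jordan and Einstein frames of scalar-tensor gravity. The existing proofs take the scalar field to be invariant under the Killing field of the horizon. We determine when this hypothesis follows from the field equations, for analytic vacuum solutions in four dimensions with a non-degenerate horizon. If the coupling $\omega(\phi)$ is not constant, it follows for every potential unless the spacetime has constant curvature. If $\omega$ is constant, the only further exceptions have a potential in an explicit three-parameter family. It always follows if the black hole is asymptotically flat, or if its horizon has non-zero Komar angular momentum. It cannot be dropped altogether: for every constant $\omega>-1$ we construct static, spherical, asymptotically anti-de Sitter black holes whose Einstein frame has no timelike Killing field and whose entropy grows exponentially.
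\end{abstract}

\maketitle

\section{Introduction}

Scalar-tensor theory \cite{BD} is among the simplest alternatives to general relativity. It can be written in the Jordan frame, where a scalar $\phi$ multiplies the curvature, or in the Einstein frame, whose metric is $\tilde g_{ab}=\phi g_{ab}$. Whether the two descriptions are physically equivalent has been debated for a long time \cite{FGN}, and black hole thermodynamics provides a sharp test.

The surface gravity is conformally invariant \cite{JK}, and the Jordan-frame entropy is a quarter of the Einstein-frame area \cite{Kang}. Koga and Maeda \cite{KM} matched the thermodynamic variables of asymptotically flat black holes. Bhattacharya and Majhi \cite{BM} argued that entropy, energy and temperature are invariant with no prior assumption. With Das \cite{BDM} they then gave covariant expressions for these quantities and removed the need for boundary conditions. One hypothesis remains. If $\xi^a$ is the horizon Killing field of $g_{ab}$, it is a Killing field of $\tilde g_{ab}$ only when
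\begin{equation}
\pounds_\xi\phi=0~. \label{INH}
\end{equation}
In \cite{BM} this is taken as a consequence of the stationarity of the metric, and in \cite{BDM} it is imposed. The same condition is central to a recent study of the zeroth law in Horndeski theory \cite{PB}.

Equation \eqref{INH} says that the scalar inherits a symmetry of the metric. For minimal coupling this is well understood \cite{GJ,Smolic}, but those arguments need the Einstein metric to be stationary, which is the point at issue. Zhong et al.\ \cite{Zhong} noted that they do not apply in the Jordan frame. Time-dependent ``stealth'' scalars do exist on the three-dimensional BTZ black hole \cite{AMZ} and on flat spacetime \cite{AMTZ}. Barja\v{s}i\'c and Smoli\'c \cite{BS} obtained constraints for the quadratic non-minimal coupling, and asked whether a four-dimensional black hole can carry non-inheriting hair. Franzin and Smoli\'c \cite{FS} excluded time-dependent stealth fields without a potential on Schwarzschild, and left Kerr and other couplings open.

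Here we treat arbitrary $\omega(\phi)$ and $V(\phi)$, with no symmetry of the metric other than $\xi^a$. We show that \eqref{INH} is forced by the field equations outside two explicit exceptional classes (Result 1), and that neither class contains an asymptotically flat black hole (Result 2). The equivalence of the frames then holds without assuming \eqref{INH}. We also show that the exceptions include genuine black holes, so that the unconditional equivalence is false (Result 3). The question of \cite{BS} thus has a positive answer for the Brans-Dicke coupling. For the quadratic coupling studied there, the answer is negative under the regularity conditions stated below.

The paper is arranged as follows. Section II writes the field equations as a closed system for the scalar. Section III analyses this system on a Killing horizon. Section IV draws the thermodynamic consequences and gives the counterexample, and Sec.~V concludes. The longer calculations are in the appendices, and each main section ends with a summary.

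\section{Field equations in the two frames}

\subsection{The action and the Killing field}

We use the signature $(-+++)$ and the vacuum action
\begin{equation}
\mathcal A=\frac{1}{16\pi}\int d^4x\sqrt{-g}\Big(\phi R-\frac{\omega}{\phi}(\nabla\phi)^2-V\Big)~. \label{ACT}
\end{equation}
The functions $\omega(\phi)$ and $V(\phi)$ are real analytic on an open interval of positive $\phi$, on which $2\omega+3\neq0$. The scalar takes its values in this interval.

\vskip 1mm\noindent
{\bf Einstein frame:} The metric equation is
\begin{equation}
\tilde R_{ab}=\frac{2\omega+3}{2\phi^2}\nabla_a\phi\nabla_b\phi+\frac{V}{2\phi^2}\tilde g_{ab}~. \label{EIN}
\end{equation}
Suppose that $\xi^a$ generates a Killing horizon of $\tilde g_{ab}$. The two terms on the right are then separately invariant. Hence the canonically normalized scalar $\tilde\phi$ has constant $\pounds_\xi\tilde\phi$, and this constant is zero because $\tilde R_{ab}\xi^a\xi^b=0$ on the horizon \cite{Smolic,FS}. So a Killing horizon always passes from the Einstein frame to the Jordan frame.

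\vskip 1mm\noindent
{\bf Jordan frame:} If $\xi^a$ is a Killing field of $g_{ab}$, we only have $\pounds_\xi\tilde g_{ab}=(\pounds_\xi\ln\phi)\tilde g_{ab}$. This is the direction that has to be studied.

\subsection{A closed system for the scalar}

Choose a function $u(\phi)$ with $u_{\phi\phi}=\omega u_\phi/\phi$ and $u_\phi>0$, and put
\begin{equation}
F(u)=\phi\,u_\phi>0~,\qquad F'=1+\omega~.
\end{equation}
A prime denotes $d/du$. Thus $F''\equiv0$ exactly when $\omega$ is constant. In that case $u$ is a power or the logarithm of $\phi$, a substitution familiar from stealth fields \cite{AMTZ}. Write
\begin{equation*}
E_{ab}=R_{ab}-\tfrac14Rg_{ab}~,\quad X=(\nabla u)^2~,\quad \nu=\tfrac14\Box u~.
\end{equation*}
The field equations give (see Appendix A)
\begin{align}
\nabla_a\nabla_bu&=FE_{ab}+\nu g_{ab}~, \label{HES}\\
12\nu&=FR+\frac{2\omega X}{F}-\frac{2FV}{\phi}~, \label{TR}\\
\nabla_a\nu&=\frac{\omega}{3}E_{ab}\nabla^bu-\frac{R}{12}\nabla_au+\frac{F}{12}\nabla_aR~, \label{DNU}\\
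\nu&=\alpha(u)X+\beta(u)~, \label{NUX}
\end{align}
with $\alpha$ and $\beta$ analytic. Equations \eqref{HES} and \eqref{TR} together are equivalent to the metric equation.

Let $\xi^a$ be a Killing field of $g_{ab}$, let a dot denote $\pounds_\xi$, and put $\psi=\dot u$. Condition \eqref{INH} is $\psi\equiv0$. The curvature is invariant, so
\begin{equation}
\nabla_a\nabla_b\psi=F'\psi E_{ab}+\dot\nu g_{ab}~. \label{PSI}
\end{equation}
By \eqref{NUX}, $\dot\nu$ is linear and homogeneous in $\psi$ and $\nabla_a\psi$. Along any curve, \eqref{PSI} is therefore a linear homogeneous ordinary differential equation for the pair $(\psi,\nabla_a\psi)$.

\vskip 1mm
\textit{\textbf{Summary:} A Killing field of the Jordan metric is a Killing field of the Einstein metric exactly when $\psi\equiv0$. On a connected domain, this holds as soon as $\psi$ and $\nabla_a\psi$ vanish at one point.}

\section{The scalar field on a Killing horizon}

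Let $(M,g_{ab})$ be a connected analytic spacetime in which $\xi^a$ has a bifurcate Killing horizon. We call the bifurcation surface $B$, the future horizon $H$, and the surface gravity $\kappa>0$. This is the usual setting of the first law \cite{IW,BDM}. The scalar is analytic, and the field equations hold, on a connected open set $\mathcal D$ that meets $H$. We do not require $\phi$ to be regular on $B$ or on the past horizon.

For vectors $Y^a$ tangent to $H$ we have the standard relations
\begin{equation}
Y^b\nabla_b\xi^a=\varpi(Y)\,\xi^a~,\qquad E_{ab}Y^a\xi^b=0~. \label{HOR}
\end{equation}
The first defines the rotation one-form $\varpi$ \cite{ABL}, which obeys $\varpi(\xi)=\kappa$. The second holds because, for Lie-transported $Y^a$, the contraction is constant along a generator and tends to zero at $B$.

\vskip 1mm\noindent
{\bf Result 1.} {\it Suppose that $\pounds_\xi\phi\not\equiv0$. Then $\varpi$ is exact on $H\cap\mathcal D$, and at least one of the following holds.

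(a) The metric $g_{ab}$ has constant curvature.

(b) The coupling $\omega$ is constant, and
\begin{equation}
V=\begin{cases}c_0\phi+c_1\phi^{-\omega}+c_2\phi^{-1-2\omega}, &\omega\neq-1,\\
\phi\,(c_0+c_1\ln\phi+c_2\ln^2\phi), &\omega=-1,\end{cases} \label{POT}
\end{equation}
for some constants $c_i$. Moreover,
\begin{equation}
u=u_0+u_++u_-~,\quad \dot u_0=0~,\quad \dot u_\pm=\pm\kappa u_\pm~. \label{DEC}
\end{equation}}

The next three subsections prove this. We identify vectors and one-forms by means of $g_{ab}$.

\subsection{Two identities and the rotation of the horizon}

Let $f$ be any function with $\nabla_a\nabla_bf=\sigma_1E_{ab}+\sigma_2g_{ab}$ for some functions $\sigma_1,\sigma_2$. Differentiating $\dot f=\xi^a\nabla_af$ along $H$ and using \eqref{HOR}, we get
\begin{equation}
Y(\dot f)=\varpi(Y)\,\dot f \quad\text{on } H~. \label{H1}
\end{equation}
Suppose in addition that $f$ and $\sigma_1$ vanish on $H$. Then $\nabla_af=c\,\xi_a$ on $H$ for some function $c$, and differentiation gives $[Y(c)+c\,\varpi(Y)]\xi_a=\sigma_2Y_a$. Since $Y^a$ need not be parallel to $\xi^a$,
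\begin{equation}
\sigma_2=0~,\qquad Y(c)=-\varpi(Y)\,c \quad\text{on } H~. \label{H2}
\end{equation}

Apply \eqref{H1} to $f=u$. On each component of $H\cap\mathcal D$, either $\psi$ has no zero and $\varpi=d\ln|\psi|$, or $\psi$ vanishes throughout. In the second case \eqref{H2} applies to $f=\psi$. The function $c$ has no zero, since otherwise $\psi\equiv0$, and so $\varpi=-d\ln|c|$. In both cases $\varpi$ is exact. Taking $Y=\xi$ in \eqref{H1} also shows that
\begin{equation}
w\equiv\dot\psi-\kappa\psi \quad\text{vanishes on } H~. \label{W}
\end{equation}

Suppose that $H\cap\mathcal D$ has a compact cross-section tangent to an axial Killing field $\partial_\varphi$. The Komar angular momentum of the horizon is proportional to $\oint\varpi(\partial_\varphi)\,dA$ \cite{ABL}. This integral vanishes if $\varpi$ is exact, because $\partial_\varphi$ is divergence-free on the cross-section. A horizon with non-zero Komar angular momentum therefore enforces \eqref{INH}. This argument needs only smooth fields.

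If $\psi$ vanishes on $H\cap\mathcal D$, the solution can be continued analytically along a generator through $B$, and $\psi$ is then non-zero on the past horizon (see Appendix B). Reversing time and the sign of $\xi^a$ turns that horizon into a future one. To prove statements about the analytic objects $g_{ab}$ and $V$, we may therefore assume that $\psi\neq0$ at some point $x\in H$.

\subsection{Non-constant $\omega$}

We show that (a) holds. Since $u$ varies along the generator through $x$, we can move $x$ so that $F''\neq0$ there. We work in a small connected neighbourhood $O$ of $x$ in which $\psi F''\neq0$. An analytic identity proved on an open subset of $O$ holds on all of $O$.

Suppose that $E_{ab}\not\equiv0$. Steps 1 to 5 derive a contradiction.

\vskip 1mm\noindent
{\bf Step 1: a timelike plane.} From \eqref{PSI} and its Lie derivative,
\begin{equation}
\nabla_a\nabla_bw=(F'w+F''\psi^2)E_{ab}+(\ddot\nu-\kappa\dot\nu)g_{ab}~.
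\end{equation}
If $w\equiv0$, the trace-free part gives $E_{ab}\equiv0$. So $w\not\equiv0$.

The function $r=-\xi^a\xi_a$ vanishes on $H$, where $dr=2\kappa\xi$. By \eqref{W} and analyticity, $w=r^jw_j$ with $j\geq1$ and $w_j$ not identically zero on $H$. Move $x$ slightly so that $w_j(x)\neq0$. Then $r^{1-j}dw$ is analytic, and on $H$ it is a non-zero multiple of the null vector $\xi$. Also $\xi\cdot\nabla u=\psi\neq0$. After shrinking $O$, it follows that
\begin{equation}
\Pi={\rm span}\,(du,\;r^{1-j}dw)
\end{equation}
is an analytic field of timelike two-planes which contains $\xi$ along $H$.

We also have $du\wedge d\psi\not\equiv0$. Otherwise $\psi$, and hence $w$, would be a function of $u$ near $x$. This function would vanish identically, because $w=0$ on $H$ and $u$ varies along $H$.

\vskip 1mm\noindent
{\bf Step 2: $X$ is a function of $u$ and $\psi$.} Define
\begin{gather}
W_a=F\nabla_a\psi-F'\psi\nabla_au~,\qquad y=W^a\nabla_au~,\nonumber\\
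\rho=F\dot\nu-F'\psi\nu~. \label{DEF}
\end{gather}
Appendix C shows that
\begin{gather}
\frac{F^2}{2}\nabla_a\Big(\frac{W^bW_b}{F^2}\Big)=\Big(\rho-\frac{F'y}{F}\Big)W_a-F''\psi\,y\,\nabla_au~, \label{KEY}\\
\rho=\frac16F''\psi X+\frac{\omega y}{3F}-\frac16F^2\psi\Big(\frac V\phi\Big)'~. \label{RHO}
\end{gather}
Work where $du\wedge d\psi\neq0$. The right side of \eqref{KEY} is a combination of $du$ and $d\psi$. So $W^bW_b$ is locally a function of $(u,\psi)$, and the same is true of the two coefficients on the right. Because $F''\psi\neq0$, the second coefficient shows that $y$ is such a function. The first then shows it for $\rho$, and \eqref{RHO} shows it for $X$. All scalar products of $\nabla u$ and $\nabla\psi$ are thus functions of $(u,\psi)$.

\vskip 1mm\noindent
{\bf Step 3: $\Pi$ is spanned by $du$ and $d\psi$.} There are two cases.

If $dX\wedge du\not\equiv0$, work where $\partial X/\partial\psi\neq0$. The identity
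\begin{equation*}
2\nabla u\cdot\nabla\psi=\dot X=\psi\,\frac{\partial X}{\partial u}+\dot\psi\,\frac{\partial X}{\partial\psi}
\end{equation*}
shows that $\dot\psi$, and hence $w$, is a function of $(u,\psi)$. The claim follows.

If $dX\wedge du\equiv0$, then $X$ is a function of $u$. By \eqref{NUX} and \eqref{TR}, so are $\nu$ and $R$. Since $\dot R=0$ and $\dot u\neq0$, $R$ is constant. Contracting \eqref{HES} with $\nabla^bu$ gives
\begin{equation}
\tfrac12\nabla_aX=FE_{ab}\nabla^bu+\nu\nabla_au~. \label{DX}
\end{equation}
Hence $E_{ab}\nabla^bu=e\nabla_au$, where $e$ is a function of $u$. The eigenvalues of $E^a{}_b$ do not change along $\xi^a$, so $e$ is constant. Lie derivatives then show that $\nabla\psi$ and $\nabla w$ satisfy the same eigenvalue equation. Now \eqref{DNU} gives $\nu'=\omega e/3-R/12$, and \eqref{PSI} gives
\begin{equation*}
\tfrac12\,d\big[(\nabla\psi)^2\big]=\Big[\Big(1+\frac{4\omega}{3}\Big)e-\frac{R}{12}\Big]\psi\,d\psi~.
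\end{equation*}
The exterior derivative of this equation is $\frac43eF''\psi\,du\wedge d\psi=0$. Thus $e=0$, and $E_{ab}$ annihilates $\Pi$.

It follows that $E_{ab}$ is a trace-free symmetric tensor on the spacelike plane $\Pi^\perp$. Wherever it is non-zero it is invertible there, so its kernel is exactly $\Pi$. This kernel contains $\nabla\psi$, and the claim follows again.

In both cases $\Pi={\rm span}(du,d\psi)$ on a dense open set, on which $\dot\psi$ is locally a function of $(u,\psi)$. In particular, $\Pi$ is invariant under the flow of $\xi^a$.

\vskip 1mm\noindent
{\bf Step 4: the metric is static.} Equation \eqref{DX} holds in general. With Step 2 it shows that $E_{ab}\nabla^bu$ lies in $\Pi$. Taking the Lie derivative, so does $E_{ab}\nabla^b\psi$. Therefore $E^a{}_b$ preserves both $\Pi$ and $\Pi^\perp$. By \eqref{HES} and \eqref{PSI}, these two planes are then parallel along the integral curves of $\nabla u$.

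Since $[\xi,\nabla u]=\nabla\psi$, Eq.~\eqref{HES} gives
\begin{equation*}
\nabla^bu\,\nabla_b\xi^a=FE^a{}_b\xi^b+\nu\xi^a-\nabla^a\psi~.
\end{equation*}
The component $\xi_\perp$ of $\xi$ in $\Pi^\perp$ therefore obeys
\begin{equation}
\nabla^bu\,\nabla_b\xi_\perp^a=FE^a{}_b\xi_\perp^b+\nu\xi_\perp^a~.
\end{equation}
This equation is linear and homogeneous, $\xi_\perp=0$ on $H$, and $\nabla u$ is transverse to $H$. Hence $\xi$ lies in $\Pi$ throughout $O$.

So $\xi=p_1du+p_2d\psi$ on a dense open set. The coefficients are fixed by $\xi\cdot\nabla u=\psi$, $\xi\cdot\nabla\psi=\dot\psi$ and the scalar products of Step 2. They are therefore functions of $(u,\psi)$, and $\xi\wedge d\xi=0$.

\vskip 1mm\noindent
{\bf Step 5: the static equations.} On the side $r>0$, which we take to be connected, we can write locally
\begin{equation*}
ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j~,\qquad \xi=\partial_t~.
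\end{equation*}
Let $D_i$ be the connection of $\gamma_{ij}$. The $ti$ component of \eqref{HES} is $\partial_i(\psi/N)=0$, so $\psi=Nz(t)$ with $z\neq0$. Add the $ij$ component of \eqref{PSI} to $\gamma_{ij}/N^2$ times its $tt$ component, and divide by $z$. This gives
\begin{multline}
D_iD_jN+\frac{\gamma_{ij}}{N}\Big(\frac{\ddot z}{z}-(DN)^2\Big)\\
=F'N\Big(E_{ij}+\frac{E_{tt}}{N^2}\gamma_{ij}\Big)~. \label{STA}
\end{multline}
Differentiate with respect to $t$. As $F''\psi\neq0$, we find that $E_{ij}$ is proportional to $\gamma_{ij}$. Then \eqref{STA} gives $D_iD_jN=\mu\gamma_{ij}$ for some function $\mu$.

For a static metric, $R_{ij}=\mathcal R_{ij}-D_iD_jN/N$ and $R_{tt}=ND^iD_iN$, where $\mathcal R_{ij}$ is the Ricci tensor of $\gamma_{ij}$. Hence $\mathcal R_{ij}=2K\gamma_{ij}$, and $K$ is constant by Schur's lemma. The divergence of $D_iD_jN=\mu\gamma_{ij}$ gives $\mu=C-KN$, with $C$ constant. Therefore
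\begin{gather*}
R_{ij}=\Big(3K-\frac CN\Big)\gamma_{ij}~,\qquad \frac{R_{tt}}{N^2}=-3K+\frac{3C}{N}~,\\
R=12K-\frac{6C}{N}~.
\end{gather*}
By analyticity the last relation holds on the whole side $r>0$. There $R$ stays bounded as $N\to0$ at $H$. So $C=0$ and $E_{ab}=0$, which is the desired contradiction.

\vskip 1mm\noindent
{\bf Step 6: the Weyl tensor.} We now know that $E_{ab}\equiv0$, so $R$ is constant and $\nabla_a\nabla_bu=\nu g_{ab}$. This is the situation studied by Brinkmann \cite{Brink}. The Ricci identity and \eqref{DNU} give $C_{abcd}\nabla^du=0$.

If $X\neq0$ somewhere, the Weyl tensor there is a trace-free curvature tensor on the three-dimensional space orthogonal to $\nabla u$. It therefore vanishes.

If $X\equiv0$, then $\nu=0$ by \eqref{DX}, and $\nabla u$ is a parallel null field. The Weyl tensor is then zero or of type N, with $\nabla u$ as its only principal null direction. On a Killing horizon $\xi$ is a principal null direction, and it is not parallel to $\nabla u$ because $\psi\neq0$. So the Weyl tensor vanishes on $H$. The flow of the transverse Killing field $\nabla u$ extends this to a neighbourhood.

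By analyticity, $M$ has constant curvature. This proves (a).

\vskip 1mm\noindent
{\bf The quadratic coupling:} The model of \cite{BS,FS} has a canonical scalar $\chi$ with a potential $U(\chi)$, which we take to be analytic, and with
\begin{equation*}
\phi=1-8\pi\zeta\chi^2~,\qquad \omega=\frac{\phi}{4\zeta(1-\phi)}~,\qquad\zeta\neq0~.
\end{equation*}
Assume $\phi>0$. Our conditions on $\omega$ then fail only at finitely many values of $\chi$. If $\chi$ takes any other value on $H$, we can apply the above near that point and extend by analyticity. So $\pounds_\xi\chi=0$ unless the curvature is constant.

If $\chi$ is analytic near a point of $B$, no restriction on its values is needed. Either $\dot\chi\neq0$ somewhere on the two null surfaces through $B$, and the argument applies there, or $\dot\chi$ solves $\Box\dot\chi=(U_{\chi\chi}+\zeta R)\dot\chi$ with zero characteristic data and vanishes.

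\subsection{Constant $\omega$}

Now $F$ is affine in $u$. By \eqref{HES} and \eqref{DNU}, every constant linear combination $f$ of $\psi,\dot\psi,\ddot\psi,\dots$ satisfies
\begin{align}
\nabla_a\nabla_bf&=(1+\omega)fE_{ab}+\nu_fg_{ab}~,\nonumber\\
\nabla_a\nu_f&=\frac\omega3E_{ab}\nabla^bf-\frac{R}{12}\nabla_af+\frac{1+\omega}{12}f\nabla_aR~, \label{LIN}
\end{align}
where $\nu_f=\frac14\Box f$. Linear systems of this kind are familiar from warped product Einstein metrics \cite{HPW}. A solution vanishes identically if $(f,\nabla f,\nu_f)$ vanishes at one point.

By \eqref{W}, Eq.~\eqref{H2} applies to $f=w$. On $H$ we thus have $w=\nu_w=0$ and $\nabla w=c\,\xi$ with $\dot c=-\kappa c$. So $\dot w+\kappa w$ has zero data on $H$, and vanishes on $\mathcal D$. In other words, $\ddot\psi=\kappa^2\psi$. The functions
\begin{equation}
u_\pm=\frac{\dot\psi\pm\kappa\psi}{2\kappa^2}~,\qquad u_0=u-u_+-u_-
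\end{equation}
then satisfy \eqref{DEC}.

To find the potential, follow a generator on which $\psi\neq0$, with Killing parameter $v$. There $u_-=\nu_{u_-}=0$ and $\nabla u_-$ is parallel to $\xi$. Hence $(\nabla u_-)^2=0$ and $\nabla u_-\cdot\nabla u_0=0$. It follows that $u$, $F$ and $\nu$ are affine in $e^{\kappa v}$, that $X$ is at most quadratic in it, and that $R$ is constant. By \eqref{TR},
\begin{equation}
\frac{F^2V}{\phi}=\frac12F^2R+\omega X-6F\nu
\end{equation}
is a polynomial of degree at most two in $u$. For $\omega\neq-1$ take $u=\phi^{1+\omega}/(1+\omega)$ and $F=\phi^{1+\omega}$. For $\omega=-1$ take $u=\ln\phi$ and $F=1$. This gives \eqref{POT} and completes the proof of Result 1.

Related potentials occur for stealth fields \cite{AMTZ,BS}. Case (a) occurs for every $\omega(\phi)$: take flat spacetime, $V=0$, $u=t+x^1$, and $\xi^a$ a boost along $x^1$.

\vskip 1mm
\textit{\textbf{Summary:} The scalar can break the horizon symmetry only if the horizon does not rotate. In addition, either the curvature is constant, or the theory is a Brans-Dicke theory with the potential \eqref{POT}.}

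\section{Thermodynamics in the two frames}

\subsection{Asymptotically flat black holes}

Suppose that $\mathcal D$ contains an end $\mathbb R\times\{|\vec x|>r_0\}$ in which $g_{\mu\nu}$ is independent of $t$. As $|\vec x|\to\infty$, let $g_{\mu\nu}$ tend to the Minkowski metric, and let its first and second derivatives tend to zero. Let $\xi=\partial_t+\Omega_H\partial_\varphi$ in the end, where $\partial_\varphi=x^1\partial_2-x^2\partial_1$ is a Killing field if $\Omega_H\neq0$. Nothing is assumed about the fall-off of $\phi$.

\vskip 1mm\noindent
{\bf Result 2.} {\it For every $\omega(\phi)$ and $V(\phi)$, such a black hole has $\pounds_\xi\phi=0$. Moreover $\partial_t\phi=0$, and $\partial_\varphi\phi=0$ if $\Omega_H\neq0$.}

\vskip 1mm
We first exclude the two cases of Result 1. In case (a) the metric would be flat, so $\nabla_a\xi_b\nabla^a\xi^b$ would be constant. But it equals $-2\kappa^2$ on $B$ and tends to $2\Omega_H^2$ along the axis.

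In case (b), one of $u_\pm$ is a non-zero solution $f$ of \eqref{LIN}. Put $t_0=2\pi/|\Omega_H|$, or $t_0=1$ if $\Omega_H=0$. The flow of $\xi^a$ through $t_0$ is a pure time translation, so
\begin{equation*}
f(t+t_0,\vec x)=e^{\pm\kappa t_0}f(t,\vec x)~.
\end{equation*}
At fixed $\vec x$, the non-zero vector $\mathbf f=(f,\partial_\mu f,\nu_f)$ obeys $\partial_t\mathbf f=\mathsf M(\vec x)\mathbf f$ by \eqref{LIN}. The matrix $\mathsf M$ involves only the metric and its first two derivatives, since $\partial_tR=0$. Thus $\exp(t_0\mathsf M)$ has the eigenvalue $e^{\pm\kappa t_0}\neq1$ at every $\vec x$. However, as $|\vec x|\to\infty$ the system tends to
\begin{equation*}
\partial_t(f,\;\partial_tf,\;\partial_if,\;\nu_f)=(\partial_tf,\;-\nu_f,\;0,\;0)~,
\end{equation*}
which is nilpotent. All eigenvalues of $\exp(t_0\mathsf M)$ therefore tend to $1$. This contradiction proves $\pounds_\xi\phi=0$.

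Now let $\Omega_H\neq0$, and let $\tau=*(\xi\wedge d\xi)$ be the twist of $\xi^a$. It is non-zero far out along the axis. The twist of $\xi^a$ in the Einstein frame is $\phi\tau$. By \eqref{EIN}, $\tilde R^a{}_b\xi^b$ is parallel to $\xi^a$, so $\phi\tau$ is closed \cite{Wald}. It is exact because the end is simply connected.

Its integral around each orbit of $\partial_\varphi$ therefore vanishes. Since $\phi>0$ and $\tau(\partial_\varphi)$ is constant on the orbit, $\tau(\partial_\varphi)=0$. Cartan's formula now gives
\begin{equation*}
0=\pounds_{\partial_\varphi}(\phi\tau)=(\partial_\varphi\phi)\,\tau~.
\end{equation*}
By analyticity $\partial_\varphi\phi=0$, and hence $\partial_t\phi=0$. This proves Result 2.

The no-hair theorems of Hawking \cite{Hawking} and of Sotiriou and Faraoni \cite{SF} use a stationary scalar. For analytic non-degenerate black holes, that hypothesis is now a consequence of the stationarity of the Jordan metric.

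\subsection{Temperature, entropy and energy}

Once \eqref{INH} is established, the known identities apply. The same vector $\xi^a$ is a Killing field of $\tilde g_{ab}$, with the same horizon. On $H$,
\begin{equation*}
\nabla_a(\tilde g_{bc}\xi^b\xi^c)=\phi\,\nabla_a(\xi^b\xi_b)=-2\kappa\,\tilde g_{ab}\xi^b~,
\end{equation*}
so $\tilde\kappa=\kappa$ \cite{JK}. The area elements obey $d\tilde A=\phi\,dA$, so the Einstein-frame entropy $\tilde A/4$ equals the Jordan-frame entropy $\frac14\oint\phi\,dA$ \cite{Kang}.

For the energy, subtract $3\Box\phi/16\pi$ from the Lagrangian in \eqref{ACT}. The densities of the Noether potential and of the symplectic potential then coincide in the two frames, by Eqs.~(38) and (39) of \cite{BDM}. Hence so do the Iyer-Wald mass and angular momentum \cite{IW}. Thus
\begin{equation}
\tilde T=T~,\quad \tilde S=S~,\quad \tilde M=M~,\quad \tilde J=J~, \label{EQV}
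\end{equation}
whenever these quantities are defined, with the same vector fields and the same reference solution used in both frames. By Results 1 and 2, Eq.~\eqref{EQV} requires no assumption on the time dependence of $\phi$ outside cases (a) and (b), and none for asymptotically flat black holes.

\subsection{A static black hole with a non-stationary Einstein frame}

Case (b) contains black holes, in theories without ghosts. Take a constant $\omega>-1$ and a length $L$, and put
\begin{equation}
m=\frac{1}{1+\omega}~,\qquad V=-\frac{(m+2)(m+3)}{L^2}\,\phi~. \label{ADS}
\end{equation}
This is Brans-Dicke theory with a negative cosmological constant.

\vskip 1mm\noindent
{\bf Result 3.} {\it For every $a_0>0$ and $\kappa>0$, the theory \eqref{ADS} has an analytic solution
\begin{gather}
ds^2=-N(\ell)^2dt^2+d\ell^2+a(\ell)^2d\Omega^2~,\nonumber\\
\phi=\big(Ne^{\kappa t}\big)^m~,\qquad 0<\ell<\infty~, \label{SOL}
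\end{gather}
with the following properties.

(i) The metric has a bifurcate Killing horizon at $\ell=0$, with radius $a_0$ and surface gravity $\kappa$. The scalar is analytic and positive on the future horizon.

(ii) The metric is asymptotically anti-de Sitter: $Ne^{-\ell/L}$ and $ae^{-\ell/L}$ have positive limits, and the curvature tends to the constant value $-1/L^2$.

(iii) The Einstein metric has no timelike Killing field on any open subset of the exterior.}

\vskip 1mm
Existence, (i) and (ii) are proved in Appendix D. The idea is to treat the theory as Einstein gravity reduced on $m$ flat dimensions, continued to real $m$ as in \cite{KS}. For integer $m$ the radial equations are those of B\"ohm's Einstein metrics on $\mathbb R^{m+2}\times S^2$ \cite{Bohm}. The growth $\phi\propto e^{m\ell/L}$ at infinity is that of the Poincar\'e anti-de Sitter vacuum of the same theory.

To prove (iii), set $L=1$. By \eqref{EIN}, $\tilde R^a{}_b$ has an eigenvalue of multiplicity at least three, equal to $V/2\phi^2\propto1/\phi$. A Killing field of $\tilde g_{ab}$ therefore preserves $\phi$. It then preserves $g_{ab}$, the function $u=Ne^{\kappa t}$, and
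\begin{equation*}
\frac{X}{u^2}=\frac{N_\ell^2-\kappa^2}{N^2}~.
\end{equation*}
This is an analytic function of $\ell$ alone. It tends to $1$ at infinity, and its horizon value \eqref{HV} is less than $1$, so it is not constant. The Killing field thus preserves both $\ell$ and $t$. It is tangent to the spheres and cannot be timelike.

In the Jordan frame, \eqref{SOL} is a static black hole of fixed area and of temperature $\kappa/2\pi$. In the Einstein frame, $\pounds_\xi\tilde g_{ab}=m\kappa\,\tilde g_{ab}$. The future horizon has expansion $m\kappa$ there, so it is not a Killing horizon of any vector field. The two entropies still agree as numbers, but in terms of the advanced time $v$ they are
\begin{equation}
S=\tilde S=\pi a_0^2\,\phi|_H\propto e^{m\kappa v}~.
\end{equation}
A static Jordan metric therefore need not describe an equilibrium state.

\vskip 1mm
\textit{\textbf{Summary:} For asymptotically flat black holes, the equivalence \eqref{EQV} holds without assuming a stationary scalar. With anti-de Sitter asymptotics, a black hole can be static in the Jordan frame and non-stationary in the Einstein frame.}

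\section{Conclusion}

The thermodynamic equivalence found in \cite{KM,BM,BDM} rests on the horizon being a Killing horizon in both frames. We have derived this property from the field equations. Apart from spacetimes of constant curvature, it can fail only in the four-parameter family of theories $(\omega,c_0,c_1,c_2)$ given by \eqref{POT}. Even there it holds if the horizon has non-zero Komar angular momentum or the black hole is asymptotically flat. The solutions \eqref{SOL} show that some exception of this kind is unavoidable.

The analysis covers analytic vacuum solutions in four dimensions, with a non-degenerate horizon on which the scalar is regular somewhere. In case (b) we have determined the form of the potential and the time dependence, but we have not listed all the metrics. Degenerate horizons, matter fields, and the removal of analyticity for non-constant $\omega$ remain to be treated.

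\appendix

\section{Derivation of Eqs.~\eqref{HES}--\eqref{NUX}}

The action \eqref{ACT} gives
\begin{gather*}
\begin{split}
\phi G_{ab}={}&\nabla_a\nabla_b\phi+\frac\omega\phi\nabla_a\phi\nabla_b\phi\\
&-g_{ab}\Big(\Box\phi+\frac{\omega}{2\phi}(\nabla\phi)^2+\frac V2\Big)~,
\end{split}\\
(2\omega+3)\Box\phi=\phi V_\phi-2V-\omega_\phi(\nabla\phi)^2~.
\end{gather*}
By the definition of $u$,
\begin{gather*}
\nabla_a\nabla_bu=u_\phi\Big(\nabla_a\nabla_b\phi+\frac\omega\phi\nabla_a\phi\nabla_b\phi\Big)~,\\
u_\phi\Box\phi=\Box u-\frac{\omega X}{F}~.
\end{gather*}
Multiplying the metric equation by $u_\phi$ gives
\begin{equation*}
FG_{ab}=\nabla_a\nabla_bu-g_{ab}\Big(\Box u-\frac{\omega X}{2F}+\frac{FV}{2\phi}\Big)~.
\end{equation*}
Its trace-free part is \eqref{HES} and its trace is \eqref{TR}. The scalar equation becomes
\begin{equation*}
4\nu=\frac{\omega X}{F}+\frac{u_\phi(\phi V_\phi-2V)-\omega_\phi X/u_\phi}{2\omega+3}~,
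\end{equation*}
which is \eqref{NUX}. Finally, using $\nabla^bE_{ab}=\frac14\nabla_aR$, the divergence of \eqref{HES} is
\begin{equation*}
4\nabla_a\nu+R_{ab}\nabla^bu=F'E_{ab}\nabla^bu+\frac F4\nabla_aR+\nabla_a\nu~.
\end{equation*}
This is \eqref{DNU}.

\section{Continuation through the bifurcation surface}

Suppose that $\psi\not\equiv0$ but $\psi=0$ on $H$ near a point $x$. Let $\Gamma$ be the compact segment of the generator from $x$ to its end point $b\in B$, with affine tangent $k^a$.

Along any curve, \eqref{HES} and \eqref{DNU} form an analytic system of ordinary differential equations for $(u,\nabla u,\nu)$. Along $\Gamma$, the derivative of $k^a\nabla_au$ is $FE_{ab}k^ak^b=0$. Since $k^a\nabla_au=0$ at $x$, the function $u$ stays constant. The remaining equations are then linear in $(\nabla u,\nu)$, so the solution exists on all of $\Gamma$.

Now start from a point of $\Gamma$ near which $u$ is already defined, and integrate the same system along coordinate rays. This gives an analytic function on a ball whose radius can be chosen uniformly along $\Gamma$. The function agrees with $u$ near the centre, so it solves the field equations on the whole ball. Finitely many such steps continue the solution to a neighbourhood of $b$.

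By analyticity $\psi$ still vanishes on $H$, and it is not identically zero. By Sec.~II, $\nabla_a\psi$ at $b$ is therefore a non-zero multiple of $k_a$. The other null normal of $B$ has a non-zero product with $k^a$. Hence $\psi\neq0$ on the past horizon near $b$, away from $B$.

\section{Derivation of Eqs.~\eqref{KEY} and \eqref{RHO}}

Write $u_a=\nabla_au$ and $\psi_a=\nabla_a\psi$. When \eqref{DEF} is differentiated, the terms containing $E_{ab}$ cancel by \eqref{HES} and \eqref{PSI}, leaving
\begin{equation*}
\nabla_aW_b=F'(u_a\psi_b-\psi_au_b)-F''\psi\,u_au_b+\rho g_{ab}~.
\end{equation*}
Contract with $W^b$ and substitute $\psi_a=(W_a+F'\psi u_a)/F$. This gives
\begin{multline*}
\tfrac12\nabla_a(W^bW_b)=\frac{F'}{F}W^bW_b\,u_a\\
+\Big(\rho-\frac{F'y}{F}\Big)W_a-F''\psi\,y\,u_a~,
\end{multline*}
which is \eqref{KEY}.

Next, $\rho=F^2\pounds_\xi(\nu/F)$. By \eqref{TR} and $\dot R=0$,
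\begin{equation*}
\rho=\frac{F^2}{6}\,\pounds_\xi\Big(\frac{\omega X}{F^2}-\frac V\phi\Big)~.
\end{equation*}
Using $\dot\omega=F''\psi$ and $\pounds_\xi(X/F^2)=2y/F^3$, we obtain \eqref{RHO}.

\section{Construction of the solution \eqref{SOL}}

Set $L=1$, $\lambda=m+3$ and $u=\phi^{1/m}$, so that $F=u/m$. Direct substitution shows that
\begin{equation}
R_{ab}-\frac mu\nabla_a\nabla_bu=-\lambda g_{ab}~,\quad \frac{\Box u}{u}+(m-1)\frac{X}{u^2}=\lambda \label{KK}
\end{equation}
imply \eqref{HES} and \eqref{TR} with the potential \eqref{ADS}. The scalar equation then follows from the Bianchi identity, since $d\phi\neq0$.

\vskip 1mm\noindent
{\bf Radial equations:} Put $h=N_\ell/N$, $k=a_\ell/a$ and $\theta=(m+1)h+2k$. For \eqref{SOL} we have $X/u^2=h^2-\kappa^2/N^2$ and
\begin{align*}
\nabla^a\nabla_bu&=u\;{\rm diag}\big(h^2-\kappa^2/N^2,\;h_\ell+h^2,\;hk,\;hk\big)~,\\
-R^t{}_t&=h_\ell+h^2+2hk~,\\
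-R^\ell{}_\ell&=h_\ell+h^2+2k_\ell+2k^2~,\\
-R^\varphi{}_\varphi&=k_\ell+hk+2k^2-a^{-2}~.
\end{align*}
So \eqref{KK} is equivalent to the vanishing of
\begin{align*}
\mathcal E_1&=h_\ell+\theta h-m\kappa^2/N^2-\lambda~,\\
\mathcal E_2&=k_\ell+\theta k-1/a^2-\lambda~,\\
\mathcal C&=\theta^2-(m+1)h^2-2k^2-m(m+1)\kappa^2/N^2\\
&\quad-2/a^2-(m+2)\lambda~.
\end{align*}
These satisfy the identity
\begin{equation}
\mathcal C_\ell=2(m+1)(\theta-h)\mathcal E_1+4(\theta-k)\mathcal E_2-2\theta\,\mathcal C~. \label{BIA}
\end{equation}

\vskip 1mm\noindent
{\bf Near the horizon:} Define $A=N^2$, $ds=N\,d\ell$ and $P=a_s$, where $s$ now denotes a radial coordinate. The equations $\mathcal E_2=0$ and $\mathcal C=0$ become
\begin{equation*}
AP_s=\frac1a+\lambda a-\frac{AP^2}{a}-\frac{m+2}{2}A_sP
\end{equation*}
and
\begin{multline}
\frac{m(m+1)}{4}\big(A_s^2-4\kappa^2\big)=A\Big[\frac{2}{a^2}+(m+2)\lambda\\
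-\frac{2(m+1)A_sP}{a}-\frac{2AP^2}{a^2}\Big]~. \label{CON}
\end{multline}
By the implicit function theorem, \eqref{CON} has an analytic solution $A_s=\Psi(A,a,P)$ near $A=0$ with $\Psi(0,a,P)=2\kappa$. Taking $A$ as the independent variable, we get
\begin{align*}
A\frac{da}{dA}&=\frac{AP}{\Psi}~,\\
A\frac{dP}{dA}&=\frac{1+\lambda a^2-AP^2}{a\Psi}-\frac{m+2}{2}P~.
\end{align*}
At $A=0$ the right sides vanish for $a=a_0$ and
\begin{equation*}
P=P_0=\frac{1+\lambda a_0^2}{(m+2)\kappa a_0}>0~.
\end{equation*}
Their Jacobian with respect to $(a,P)$ there has the eigenvalues $0$ and $-(m+2)/2$.

We use the Briot-Bouquet theorem \cite{IKSY}. It states that an analytic system $A\,d\mathbf z/dA=\mathbf G(A,\mathbf z)$ with $\mathbf G(0,\mathbf z_0)=0$ has a unique analytic solution with $\mathbf z(0)=\mathbf z_0$, provided no eigenvalue of $\partial\mathbf G/\partial\mathbf z$ at $(0,\mathbf z_0)$ is a positive integer. This gives analytic functions $A(s)$ and $a(s)$ with $A(0)=0$ and $A_s(0)=2\kappa$. For small $s>0$ we have $h,k>0$. Thus $\theta-h>0$, and \eqref{BIA} gives $\mathcal E_1=0$.

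With $v=t+\int ds/A$, the metric and the scalar are given by
\begin{gather*}
-A\,dv^2+2\,dv\,ds+a^2d\Omega^2~,\\
u=e^{\kappa v}\exp\int\frac{A_s-2\kappa}{2A}\,ds~.
\end{gather*}
Both are analytic at $s=0$, and $u>0$ there. Since $A$ has a simple zero, the metric has the usual analytic Kruskal extension. This proves (i). Equation \eqref{CON} also gives
\begin{equation}
\lim_{\ell\to0}\frac{X}{u^2}=\frac{m(m+3)-2/a_0^2}{(m+1)(m+2)}<1~. \label{HV}
\end{equation}

\vskip 1mm\noindent
{\bf The exterior:} Continue the solution of $\mathcal E_1=\mathcal E_2=0$ from a small $\ell_1>0$. By \eqref{BIA}, $\mathcal C$ remains zero. The functions $h$ and $k$ stay positive, because each has a positive derivative wherever it vanishes. The three equations and the Cauchy-Schwarz inequality give
\begin{equation*}
\theta_\ell=\lambda-(m+1)h^2-2k^2\leq\lambda-\theta^2/\lambda~.
\end{equation*}
Hence $\theta\leq\Theta\equiv\max(\theta(\ell_1),\lambda)$. So $h$ and $k$ are bounded, $N$ and $a$ increase, and the solution exists for all $\ell$.

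From $h_\ell\geq\lambda-\Theta h$ and $k_\ell\geq\lambda-\Theta k$, both $h$ and $k$ are bounded below by a positive constant. Therefore $N^{-2}$ and $a^{-2}$ decay exponentially, and $\theta$ is bounded away from zero. The equation
\begin{equation*}
(h-k)_\ell=-\theta(h-k)+m\kappa^2/N^2-1/a^2
\end{equation*}
then shows that $h-k$ decays exponentially. Now $\mathcal C=0$ gives $h,k=1+O(e^{-\epsilon\ell})$ for some $\epsilon>0$.

It follows that $Ne^{-\ell}$ and $ae^{-\ell}$ have positive limits and that $h_\ell,k_\ell\to0$. The curvatures of the coordinate planes are $-(h_\ell+h^2)$, $-(k_\ell+k^2)$, $-hk$ and $a^{-2}-k^2$. All of them tend to $-1$, which proves (ii).

\end{document}
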